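\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\db}{\overline{\partial}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\labelenumi{\rm(\roman{enumi})}

\title[Pluridifferentials and the diagonal]{Pluridifferentials, the diagonal and simple connectedness of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brunebarbe and Campana proved that a compact K\"ahler manifold $X$ is simply connected if none of the bundles $S^k\Omega^p_X$, $k,p\geq 1$, has a non-zero section. We give a short proof which uses no index theorem. One integral over the diagonal of $X\times X$ is evaluated twice by Stokes' formula, and is found to equal both $1$ and $1/|\pi_1(X)|$.
\end{abstract}

\maketitle

\section{Introduction}

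The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[Brunebarbe--Campana \cite{BC}]\label{main}
A connected compact K\"ahler manifold $X$ such that $H^0(X,S^k\Omega_X^p)=\{0\}$ for all $k\geq 1$ and $p\geq 1$ is simply connected.
\end{theorem}

The statement with tensor powers instead of symmetric powers is due to Campana \cite{Campana}. The proof in \cite{BC}, which builds on \cite{Campana} and on Gromov's work \cite{Gromov}, first excludes an infinite fundamental group. For this it uses von Neumann dimensions and Atiyah's $L^2$-index theorem \cite{Atiyah} to produce an $L^2$ holomorphic form on the universal cover, then Poincar\'e series and a lemma on power sums to produce a pluridifferential. A non-trivial finite group is excluded separately, by the Riemann--Roch theorem.

Another route has opened recently. The preprints \cite{OpenAI} and \cite{HJL} prove non-vanishing for projective manifolds with pseudo-effective canonical bundle. Together with \cite{BDPP} and the argument of \cite[\S 3]{BC}, this makes $X$ rationally connected. That conclusion is stronger, but it depends on the minimal model program.

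The proof below needs neither the $L^2$-index theorem, nor von Neumann dimensions, nor Riemann--Roch, nor rational curves. Its main point is to work on $(\tilde X\times\tilde X)/\pi_1(X)$ rather than on the universal cover $\tilde X$. The diagonal is a \emph{compact} submanifold of this quotient, so it defines a compactly supported Dolbeault class. We take the form of least $L^2$ norm in one component of this class. The hypothesis forces it to be pulled back from $X$, and Stokes' formula then gives the order of $\pi_1(X)$ directly.

Several ingredients have a history. The component of the diagonal that we use is the one in the classical proof of the holomorphic Lefschetz formula \cite[Ch.~3, \S 4]{GH}. Atiyah's proof in \cite{Atiyah} also rests on lifting data supported near the diagonal, in his case the kernel of a parametrix. Detecting $L^2$ harmonic forms by compactly supported classes is an idea of Anderson \cite{Anderson}, and lifting a neighbourhood of a subvariety to a covering is the method of the weak Lefschetz theorems of Nori and of Napier--Ramachandran \cite{NR}. Finally, lemma \ref{product} is a multiplicative form of the Poincar\'e series argument of \cite{Gromov} and \cite{BC}. What we contribute is lemma \ref{degree}, which replaces both index theorems, and which we have not found in the literature.

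\section{Proof of theorem \ref{main}}

Put $n=\dim X$; we may assume $n\geq 1$. Fix a K\"ahler metric on $X$ whose volume form $\mu$ has total mass $1$. Coverings of $X$ and of $X\times X$ carry the pull-back of this metric, or of the product metric, and are thus complete K\"ahler manifolds.

There are two steps. The first removes the $L^2$ holomorphic forms from all coverings of $X$, and the second deduces from this that $\pi_1(X)$ is trivial.

\begin{lemma}\label{product}
Let $p\geq 1$, and suppose that $H^0(X,S^k\Omega^p_X)=\{0\}$ for all $k\geq 1$. Then every $L^2$ holomorphic $p$-form $s$ on a connected \'etale cover $X'$ of $X$ is zero.
\end{lemma}

\begin{proof}
For $x\in X$ and $\xi\in\Lambda^pT_{X,x}$, set
\[
F(\xi)=\prod_{x'\mapsto x}\bigl(1-s_{x'}(\xi)^2\bigr),
\]
where $x'$ runs over the points of $X'$ above $x$. Over a coordinate ball $B\subset X$, the form $s$ is a family $(s_j)$ of holomorphic forms on $B$ with $\sum_j\|s_j\|^2_{L^2(B)}<\infty$. The mean value inequality gives $\sum_j\sup_K|s_j|^2<\infty$ for each compact $K\subset B$. So the product converges normally, and $F$ is a holomorphic function on the total space of $\Lambda^pT_X$.

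The term of degree $k$ in the Taylor expansion of $F$ along the fibres is a global section of $S^k\Omega^p_X$, hence vanishes for $k\geq 1$. Thus $F\equiv 1$. But if $s_{x'}\neq 0$ for some $x'$, there is a $\xi$ with $s_{x'}(\xi)=1$, and then $F(\xi)=0$.
\end{proof}

Theorem \ref{main} is therefore a consequence of the next statement.

\begin{theorem}\label{L2}
Let $X$ be a connected compact K\"ahler manifold. If neither $X$ nor its universal cover $\tilde X$ has a non-zero $L^2$ holomorphic form of positive degree, then $X$ is simply connected.
\end{theorem}

The proof quotes two standard facts.

\begin{enumerate}
\item On a complex manifold, a compactly supported $\db$-closed current of type $(p,q)$ can be written $\tau+\db R$, where $\tau$ is a smooth $(p,q)$-form, $R$ is a current, and both have compact support. (Smooth forms and currents give two fine resolutions of $\Omega^p$; see \cite[Th\'eor\`eme 1]{Serre}.)
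\item On a complete K\"ahler manifold, an $L^2$ form $h$ with $\db h=0$ and $\db^*h=0$ in the sense of distributions is smooth and satisfies $dh=0$. (It is harmonic because $\Delta_d=2\Delta_{\db}$, and an $L^2$ harmonic form on a complete manifold is closed; see \cite[\S 1.1]{Gromov}.)
\end{enumerate}

Let $D\subset X\times X$ be the diagonal and $U$ a tubular neighbourhood of $D$. Apply (i), on $U$, to the current of integration over $D$. We get a smooth $\db$-closed $(n,n)$-form $\tau$, with compact support in $U$, such that
\begin{equation}\label{thom}
\int_U\tau\wedge\varphi=\int_D\varphi
\end{equation}
for every smooth $\db$-closed $(n,n)$-form $\varphi$ on $U$.

Write $x_i$ and $y_j$ for local holomorphic coordinates on the first and second factor. Let $\Pi$ be the operator on forms which deletes every monomial containing some $dy_j$; the $d\bar y_j$ are allowed to remain. It comes from the splitting $\Omega^1_{X\times X}=p_1^*\Omega^1_X\oplus p_2^*\Omega^1_X$, which is holomorphic and orthogonal. Hence $\Pi$ is globally defined, on $X\times X$ and on its coverings, it commutes with $\db$, and it is a pointwise orthogonal projection. Set
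\[
\alpha=\Pi\tau,\qquad c=\int_D\alpha .
\]
The form $\alpha$ is again $\db$-closed, with compact support in $U$.

\begin{lemma}\label{degree}
Let $X'\to X$ be a connected Galois \'etale cover, with group $G$. If $X'$ has no non-zero $L^2$ holomorphic form of positive degree, then $c=1/|G|$, where $1/\infty=0$.
\end{lemma}

\begin{proof}
Let $Y=(X'\times X')/G$, for the diagonal action. This is a covering of $X\times X$ of degree $|G|$, and we still write $p_1,p_2:Y\to X$ for the projections. Over a coordinate ball $B\subset X$ we have $p_1^{-1}(B)=B\times X'$, with the product metric. The diagonal of $X'\times X'$ gives a lift of $D$ to $Y$, which extends to $U$ because $U$ deformation retracts onto $D$. We can thus regard $U$ as an open subset of $Y$, and extend $\tau$ and $\alpha$ by zero.

Let $A$ be the $L^2$ closure of the affine space of forms $\alpha+\db u$, where $u$ is a smooth compactly supported $(n,n-1)$-form on $Y$. Let $h$ be the unique element of $A$ of least norm. It is $\db$-closed, being a limit of $\db$-closed forms, and $\db^*h=0$ since $h$ is orthogonal to every $\db u$. By (ii), $h$ is smooth and $dh=0$. The projection $\Pi$ maps $A$ to itself and does not increase norms, so $\Pi h=h$. Finally, Stokes' formula and passage to the limit give
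\begin{equation}\label{stokes}
\int_Y h\wedge\psi=\int_Y\alpha\wedge\psi
\end{equation}
for every smooth $\db$-closed $(n,n)$-form $\psi$ on $Y$ which is $L^2$.

We claim that $h=p_1^*\eta$ for some $(n,n)$-form $\eta$ on $X$. Since $\Pi h=h$, on $B\times X'$ we can write
\[
h=\sum_{I\subset\{1,\dots,n\}}dx_1\wedge\dots\wedge dx_n\wedge d\bar x_I\wedge\overline{s_I(x)},
\]
where $s_I(x)$ is a form of type $(n-|I|,0)$ on $X'$, depending smoothly on $x\in B$. The equation $\partial h=0$ says exactly that each $s_I(x)$ is holomorphic on $X'$. By Fubini's theorem, $s_I(x)$ is $L^2$ for almost every $x$. If $|I|<n$, the hypothesis gives $s_I(x)=0$ for these $x$, hence for all $x$ by continuity. Therefore $h=f\cdot p_1^*\mu$ for some function $f$. As $dh=0$, this function is constant on the fibres of $p_1$, which are connected. The claim follows.

Using \eqref{thom}, then \eqref{stokes} with $\psi=\tau$, then \eqref{thom} again, we obtain
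\[
c=\int_D\alpha=\int_Y\tau\wedge\alpha=\int_Y\tau\wedge h=\int_D h=\int_X\eta .
\]
If $G$ is infinite, the fibres of $p_1$ have infinite volume. Since $h=p_1^*\eta$ is $L^2$, we get $\eta=0$, and so $c=0$. If $G$ is finite, $Y$ is compact and we may take $\psi=p_2^*\mu$ in \eqref{stokes}. Every monomial of $\tau-\alpha$ contains some $dy_j$, so $(\tau-\alpha)\wedge p_2^*\mu=0$, and
\[
|G|\cdot c=\int_Y p_1^*\eta\wedge p_2^*\mu=\int_Y\alpha\wedge p_2^*\mu=\int_Y\tau\wedge p_2^*\mu=\int_D p_2^*\mu=1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{L2}]
The number $c$ was defined without reference to any cover. Lemma \ref{degree} gives $c=1$ when $X'=X$, and $c=1/|\pi_1(X)|$ when $X'=\tilde X$. Hence $\pi_1(X)$ is trivial.
\end{proof}

\begin{remark}
For any compact K\"ahler manifold, the holomorphic Lefschetz computation of \cite[Ch.~3, \S 4]{GH} identifies $c$ with $\chi(X,\mathcal O_X)$. This explains why lemma \ref{degree} can take the place of the theorems of Atiyah and of Riemann--Roch. The identification is not used above.
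\end{remark}

\end{document}
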